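# Linkage, Symbolic Squares, and Evolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud and Mazur bounded the symbolic square of a licci ideal in terms of a presentation of its canonical module, and concluded that reduced, generically separable licci algebras have only trivial evolutions. Their proof rests on a theorem of Buchweitz. We give a short, self-contained proof, whose one computation uses only the Koszul relations on a regular sequence. It works in any Cohen–Macaulay local ring and does not require the ideal to be generically a complete intersection.

## Introduction

*Definition.* Two proper ideals $I,K$ of a Cohen–Macaulay local ring $(R,\mathfrak m)$ are *linked* by an ideal $\mathfrak a$ generated by a regular sequence if $K=\mathfrak a:I$ and $I=\mathfrak a:K$. An ideal is *licci* if a finite chain of links joins it to an ideal generated by a regular sequence.

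For example, in a regular local ring the perfect ideals of codimension 2 and the Gorenstein ideals of codimension 3 are licci (Peskine and Szpiro [1974], Watanabe [1973]).

Write $I^{(2)}$ for the symbolic square of $I$, the set of elements that lie in $I^2R_Q$ for every minimal prime $Q$ of $I$. Eisenbud and Mazur [1997] showed that the triviality of evolutions, a question arising from Hecke algebras, comes down to the inclusion $I^{(2)}\subseteq \mathfrak mI$. Their principal result on this inclusion (Theorem 8 of the arXiv version, whose numbering we use) is as follows.

> Let $I$ be a licci ideal in a regular local ring $R$, and assume that $I$ is generically a complete intersection. Then $I^{(2)}\subseteq JI$ whenever $J$ is generated by one row of a matrix presenting the canonical module $\omega$ of $R/I$, over $R$ or over $R/I$.

They deduce this from the theorem that $I\otimes\omega$ is a Cohen–Macaulay module, which holds all the difficulty. For that theorem they refer to the thesis of Buchweitz [1981] and a preprint of Buchweitz and Ulrich [1983]. It is a consequence of the invariance under linkage of the lower local cohomology of $I\otimes\omega$. For the projective setting see Kleppe, Migliore, Miró-Roig, Nagel and Peterson [2001], and for a recent application see Gheibi and Kimura [2026].

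In this paper we carry a weaker property along the chain of links: that $I\otimes\omega$ has no embedded primes. A link gives a multiplication map from $I\otimes\omega$ to a free $R/I$-module, so any embedded prime belongs to the kernel. In Section 1 we write this kernel down and see that it is symmetric in the two linked ideals. The theorem follows in Section 2. We need no duality, local cohomology or deformation theory, nor the fact that linkage preserves the Cohen–Macaulay property. The links are used as given, without being made geometric or generic.

Sections 1 and 2 contain the whole proof. In Section 3 we add brief proofs of the two general criteria of Eisenbud and Mazur, for evolutions and in terms of Fitting ideals, so that the application to evolutions is also self-contained.

The idea of following $I\otimes\omega$ through a link belongs to Buchweitz and Ulrich. The passage from this module to $I/JI$ belongs to Eisenbud and Mazur. A numerical counterpart of our Proposition 1 appears in Huneke, Iyengar and Wiegand [2019]. We have not been able to consult the earlier proofs of these invariance results, and Proposition 1 may be implicit in them. Our point is that it has a proof of a few lines and suffices by itself.

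## 1. A symmetry of linked ideals

Tensor products in this section and the next are over $R$. We use one fact about a regular sequence $a_1,\dots,a_c$: its module of relations is generated by the Koszul relations $a_je_i-a_ie_j$. In particular, if an ideal $I$ contains $\mathfrak a=(a_1,\dots,a_c)$, then $\mathfrak a/I\mathfrak a\cong (R/I)^c$.

**Proposition 1.** *If $I$ and $K$ are linked by $\mathfrak a=(a_1,\dots,a_c)$, then the multiplication maps*

$$\mu_I: I\otimes (K/\mathfrak a)\to \mathfrak a/I\mathfrak a,\qquad \mu_K: K\otimes (I/\mathfrak a)\to \mathfrak a/K\mathfrak a$$

*have isomorphic kernels.*

*Proof.* Let $Z$ be the kernel of the multiplication map $I\otimes K\to IK\subseteq\mathfrak a$, and let $W\subseteq Z$ be generated by the tensors $a_j\otimes a_i-a_i\otimes a_j$. Interchanging $I$ and $K$ does not change $Z/W$, so it is enough to show that $\ker\mu_I\cong Z/W$.

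The kernel of the surjection $p:I\otimes K\to I\otimes(K/\mathfrak a)$ consists of the tensors $\sum x_i\otimes a_i$ with $x_i\in I$. Clearly $p(Z)\subseteq\ker\mu_I$. Conversely, if $p(t)\in\ker\mu_I$, then $t$ multiplies out to $\sum x_ia_i$ for some $x_i\in I$. Thus $t-\sum x_i\otimes a_i$ lies in $Z$ and has the same image as $t$. Hence $p(Z)=\ker\mu_I$.

A tensor $\sum x_i\otimes a_i$ lies in $Z$ exactly when $(x_1,\dots,x_c)$ is a relation on the $a_i$, that is, a combination of Koszul relations. Hence $Z\cap\ker p=W$. ∎

## 2. Symbolic squares of licci ideals

For an ideal $I$ of codimension $c$ put $\omega_I=\operatorname{Ext}^c_R(R/I,R)$. When $R$ is regular and $I$ is perfect, this is the canonical module of $R/I$.

We recall two textbook facts about an ideal $\mathfrak a$ generated by a regular sequence of length $c$ in a Cohen–Macaulay local ring (Bruns and Herzog [1993], Theorem 2.1.6 and Lemma 1.2.4). First, every associated prime of $R/\mathfrak a$ has codimension $c$. Second, if $I\supseteq\mathfrak a$ has codimension $c$, then

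$$\omega_I\cong\operatorname{Hom}_R(R/I,R/\mathfrak a)=(\mathfrak a:I)/\mathfrak a .$$

**Theorem 2.** *Let $I$ be a licci ideal in a Cohen–Macaulay local ring $R$. If $J$ is an ideal such that $R/J$ is a homomorphic image of $\omega_I$, then $I^{(2)}\subseteq JI$.*

*Proof.* Let $c$ be the codimension of $I$, and call a module *pure* if all its associated primes have codimension $c$. Submodules and extensions of pure modules are pure.

Suppose that $I$ is linked to $K$ by $\mathfrak a$. Multiplication by a list of generators of $K$ embeds $R/I$ in a direct sum of copies of $R/\mathfrak a$, and $R/K$ embeds in such a sum in the same way. Thus $\mathfrak a$ and $K$ have codimension $c$, and $R/I$ and $R/K$ are pure. Since $\omega_I\cong K/\mathfrak a$, we have an exact sequence

$$0\to\ker\mu_I\to I\otimes\omega_I\to (R/I)^c. \tag{$*$}$$

So $I\otimes\omega_I$ is pure if and only if $\ker\mu_I$ is pure, and likewise for $K$. By Proposition 1, $I\otimes\omega_I$ is pure if and only if $K\otimes\omega_K$ is pure. If $\mathfrak b$ is generated by a regular sequence of length $c$, then $\mathfrak b\otimes\omega_{\mathfrak b}\cong(R/\mathfrak b)^c$ is pure. By induction on the number of links, $I\otimes\omega_I$ is pure.

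Now let $f\in I^{(2)}$. Since $R/I$ is pure, $f\in I$. Choose $w\in\omega_I$ mapping to $1\in R/J$. An associated prime $Q$ of $I\otimes\omega_I$ contains $I$ and has codimension $c$, so it is minimal over $I$. The element $f\otimes w$ vanishes on localizing at $Q$, because $f\in I^2R_Q$ and $I\omega_I=0$. As this holds at every associated prime, $f\otimes w=0$. Its image in $I\otimes R/J=I/JI$ is the class of $f$, so $f\in JI$. ∎

Theorem 2 contains the statement quoted in the Introduction. Indeed, if $J$ is generated by the $i$th row of a presentation matrix of $\omega_I$, then projection on the $i$th coordinate induces a surjection $\omega_I\to R/J$. (For a presentation over $R/I$, the ideal $J$ is understood to be the preimage in $R$.) Since $\omega_I\ne0$, we may also take $J=\mathfrak m$.

**Remark.** The maps $\mu_I$ and $\mu_K$ also have the same cokernel, namely $\mathfrak a/IK$. So when $R/I$ has finite length, $(*)$ shows that

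$$\operatorname{length}(I\otimes\omega_I)-c\cdot\operatorname{length}(R/I)$$

is unchanged by a link. This is the numerical result mentioned above (Huneke, Iyengar and Wiegand [2019], Proposition 5.4, as applied by Gheibi and Kimura [2026]).

## 3. Complements

### A. Evolutions

Let $\Lambda$ be a regular Noetherian ring, let $(P,\mathfrak m)$ be the localization of $\Lambda[x_1,\dots,x_n]$ at a prime, and let $T=P/I$ with $I\subseteq \mathfrak m$. Differentials and derivations are taken over $\Lambda$.

An *evolution* of $T$ is a surjection $\pi:S\to T$ of local $\Lambda$-algebras essentially of finite type for which $T\otimes_S\Omega_S\to\Omega_T$ is bijective. By the conormal sequence, this says that every derivation from $S$ to a $T$-module kills $\ker\pi$. The evolution is *trivial* if $\ker\pi=0$.

A reduced algebra $T$ is *generically separable* if each minimal prime $Q$ of $I$ lies over a minimal prime $\mathfrak q$ of $\Lambda$, and the residue field $k(Q)$ is separable over the field $\Lambda_{\mathfrak q}$. In that case the map $QP_Q/Q^2P_Q\to k(Q)\otimes_P\Omega_P$ is injective (Matsumura [1986], Theorems 25.2 and 26.9).

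The next result is Theorem 3 of Eisenbud and Mazur. The first step of the proof is theirs. The rest is a variant of Lenstra's argument in their paper, arranged so that different presentations of $T$ need not be compared.

**Theorem 3.** *If $T$ is reduced and generically separable, then the $P$-linear map $d:I\to T\otimes_P\Omega_P$ has kernel $I^{(2)}$. Moreover, $T$ has a nontrivial evolution if and only if $I^{(2)}\not\subseteq\mathfrak mI$.*

*Proof.* The target of $d$ is free over the reduced ring $T$, so the vanishing of $df$ can be tested at the minimal primes $Q$ of $I$. By the injectivity just recalled, $df$ vanishes at $Q$ exactly when $f\in Q^2P_Q=I^2P_Q$. Thus $\ker d=I^{(2)}$.

If $f\in I^{(2)}\setminus\mathfrak mI$, write $I=I'+(f)$ with $f\notin I'$. Since $df=0$, the map $P/I'\to T$ is a nontrivial evolution.

Conversely, let $\pi:S\to T$ be an evolution with kernel $H\neq0$. Dividing by a maximal proper submodule of $H$, we may assume that $H$ is simple. Then $H$ is killed by the maximal ideal of $S$, and in particular $H^2=0$. Lifting the images of the variables gives a local map $\varphi:P\to S$ lifting $P\to T$. Since $S=\varphi(P)+H$, the set $\varphi(I)$ is a submodule of $H$, so it is $0$ or $H$.

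If $\varphi(I)=0$, then $\pi$ has a section $\sigma$. The map $1-\sigma\pi:S\to H$ is then a derivation that does not kill $H$, a contradiction. Hence $\varphi(I)=H$, and $S=P/I'$ with $\mathfrak mI\subseteq I'\subsetneq I$. The modules $T\otimes_S\Omega_S$ and $\Omega_T$ are the quotients of $T\otimes_P\Omega_P$ by $dI'$ and $dI$, so $dI'=dI$. Therefore $I=I'+I^{(2)}$, which forces $I^{(2)}\not\subseteq\mathfrak mI$. ∎

**Corollary 4.** *If $T=P/I$ is reduced and generically separable and $I$ is licci, then every evolution of $T$ is trivial. This applies in particular when $T$ is Cohen–Macaulay of codimension 2 or Gorenstein of codimension 3.*

*Proof.* Apply Theorem 2 with $J=\mathfrak m$, and then Theorem 3. ∎

### B. Fitting ideals

For a module presented with $n$ generators, the Fitting ideal $F_i$ is generated by the minors of order $n-i$ of the matrix of relations. Eisenbud and Mazur prove the following result (their Theorem 4) using the Buchsbaum–Eisenbud structure theorem. That appeal can be replaced by a Koszul argument, which appears in Eisenbud, Ficarra, Herzog and Moradi [2024]. We record the resulting proof, in which the converse is unchanged from the original.

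**Theorem 5.** *Let $I$ be an ideal of grade at least $c\geq1$ without embedded primes in a Noetherian ring, and let $x\in I$. If $x\in I^{(2)}$, then $F_{c-1}(I/(x))\subseteq I$. The converse holds if $I$ is generically a complete intersection of codimension $c$.*

*Proof.* Both conditions can be tested at the minimal primes of $I$, so we localize at one of them and have $I^{(2)}=I^2$. Write $I=(f_1,\dots,f_n)$ and $x=\sum g_if_i$. The relations of $I/(x)$ are generated by the vector $g=(g_i)$ and the syzygies of the $f_i$.

If $x\in I^2$, choose the $g_i$ in $I$. Every minor involving $g$ then lies in $I$. The other minors of order $n-c+1$ are coordinates of products $z_1\wedge\dots\wedge z_{n-c+1}$ of syzygies. Such a product is a cycle in the Koszul complex of the $f_i$. The homology of this complex vanishes in degrees greater than $n-c$ (Bruns and Herzog [1993], Theorem 1.6.17). So the product is a boundary, and its coordinates lie in $I$.

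For the converse we may take $n=c$. Then each $g_i$ lies in $F_{c-1}(I/(x))\subseteq I$, so $x\in I^2$. ∎
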